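# Vanishing point of the exclusive $\pi^0\gamma$ photoproduction amplitude with and without saturation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the zero of the polarized amplitude for exclusive $\pi^0\gamma$ photoproduction at small $x$, which Fucilla et al. found numerically with saturation models but not with BFKL evolution. Treating the leading-order forward amplitude analytically, we show that the zero is present for linear and nonlinear evolution alike, and for any pion distribution amplitude. The two dynamics differ in how it moves. At fixed coupling and large rapidity, its position in $\ln\vec p_t^{\,2}$ grows with slope $4.88\,\bar\alpha_s$ under BK evolution. Under BFKL evolution the slope is below $0.32\,\alpha_\pi\bar\alpha_s$ for the asymptotic distribution amplitude, where $\alpha_\pi$ is the momentum fraction of the pion. We also show that the linear polarization asymmetry tends to limits of opposite sign in the two cases. These results do not depend on a fit of the initial condition.

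**Keywords:** QCD, shockwave, saturation, BFKL, exclusive processes

## 1 Introduction

Ultraperipheral collisions supply quasi-real, linearly polarized photons [1] at energies where gluon saturation may set in. One of the reactions they give access to is

$$\gamma+N\longrightarrow\gamma+\pi^0+N', \tag{1}$$

with a large invariant mass of the $\pi^0\gamma$ pair. A Glauber pinch prevents its collinear factorization [2]. Fucilla, Nabeebaccus, Szymanowski, Wallon and Yarwick [3] therefore computed it in the shockwave formalism, which has also been applied to charmonium–photon pairs [4].

Ref. [3] observed that one polarized amplitude changes sign as a function of the transverse momentum, producing a dip. The dip appeared with the GBW model [5] and with BK evolution [6], but not with BFKL evolution [7]. The linear calculation used an initial condition fitted with the nonlinear equation, so the authors left open whether the dip discriminates between the two dynamics.

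Here, we settle this question for the leading-order forward amplitude. An exact sum rule forces the amplitude to vanish for every target, so the existence of the dip is not a sign of saturation. Its energy dependence is one. The Mellin transform of the impact factor vanishes very close to the BFKL saddle point $\gamma=1/2$, and this almost freezes the dip under linear evolution. Under BK evolution the dip follows the saturation scale.

We take from earlier work the amplitude of Ref. [3], the speed of the BK front [8–10], and a theorem on log-concave distributions [11]. The remaining steps are derived below.

## 2 Computation

### 2.1 Kinematics and non-perturbative input

The incoming photon is real and the transverse momentum transfer to the target is zero. The pion and the outgoing photon carry plus-momentum fractions $a=\alpha_\pi$ and $b=1-a$, with $0<a<1$. Their transverse momenta are $-\vec p_t$ and $\vec p_t$. We take $p=|\vec p_t|$, $a$ and $x_{\mathbb P}=p^2/(abs)$ as independent variables, and measure momenta in an arbitrary fixed unit.

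The pion distribution amplitude (DA) is written as $6z\bar z\,w(z)$, with $\bar z=1-z$. By "any DA" we mean that $w$ is bounded, positive on $(0,1)$, and symmetric under $z\leftrightarrow\bar z$. The asymptotic DA of Ref. [3] is $w=1$.

The target enters through its dipole cross section,

$$\sigma(r)=\int d\mu(\kappa)\,[1-J_0(\kappa r)],\qquad M(\gamma)=\int d\mu(\kappa)\,\kappa^{2\gamma}. \tag{2}$$

The measure $\mu$ is positive, because the Fourier transform of $\mathrm{Tr}\,UU^\dagger$, integrated over impact parameter, is a squared modulus. Rescaling $r$ gives

$$\int_0^\infty\frac{dr^2}{r^2}\,r^{-2\gamma}\sigma(r)=C(\gamma)M(\gamma),\qquad 0<\gamma<1, \tag{3}$$

with $C(\gamma)>0$ independent of the target. We assume $0<M(\gamma)<\infty$ in this interval. This holds if $\sigma\sim r^2$ at small $r$, up to logarithms, and $\sigma$ grows more slowly than any power at large $r$.

### 2.2 Projectile impact factor

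The non-zero amplitudes are $\mathcal T_{xy}$ and $\mathcal T_{yx}$. The first index is the polarization of the outgoing photon, the second that of the incoming photon, and the $x$ axis lies along $\vec p_t$. Let $\vec\kappa$ be the $t$-channel momentum, and define

$$\vec\ell=\vec\kappa+z\vec p_t,\qquad u=\kappa^2/p^2,\qquad c=z\bar z/b .$$

With $\varphi$ the angle between $\vec\ell$ and $\vec p_t$, Eqs. (28)–(30) of Ref. [3] become, for a general DA,

$$\mathcal T_{ij}=2\,\mathcal C_T\int d^2\kappa\,\tilde{\mathbf F}(\kappa)\int_0^1dz\,w(z)\,K_{ij}, \tag{4}$$

$$\begin{aligned}
K_{xy}&=\frac{az}{p^2(u+c)}\left[(1+a-2za)\,u\,\frac{\vec p_t\cdot\vec\ell}{\ell^2}+z\bar z\,(a\cos2\varphi+b)\right],\\
K_{yx}&=\frac{az}{p^2(u+c)}\left[-b(1-2za)\,u\,\frac{\vec p_t\cdot\vec\ell}{\ell^2}+z\bar z\,(a\cos2\varphi-b)\right].
\end{aligned} \tag{5}$$

Here $\mathcal C_T=-6sf_{\pi^0}\alpha_{em}Q_q^2/(\pi N_c)$, and $\tilde{\mathbf F}$ is the Fourier transform of $N_c\sigma(r)$.

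We have corrected two misprints. The argument of $\tilde{\mathbf F}$ is the unshifted momentum $\kappa$. The last numerator in their Eq. (29) is $\ell^2$: the terms quadratic in $\ell$ in their trace (22) are proportional to $\ell_y^2+(b-a)\ell_x^2=\ell^2-2a\ell_x^2$.

To average over the direction of $\vec\kappa$, we treat transverse vectors as complex numbers and expand $p/\ell$ and $\ell^*/\ell$ in geometric series. This gives

$$\Big\langle\frac{\vec p_t\cdot\vec\ell}{\ell^2}\Big\rangle=\frac{\theta(z^2-u)}{z},\qquad \langle\cos2\varphi\rangle=\Big(1-\frac u{z^2}\Big)\theta(z^2-u).$$

For $u>z^2$, we find $p^2(u+c)\langle K_{ij}\rangle/a=\pm bz^2\bar z$, with the upper sign for $xy$. For $u<z^2$, the same quantity equals

$$z^2\bar z+(1-za)u\quad(xy),\qquad (a-b)z^2\bar z-[\,b(1-2za)+a\bar z\,]u\quad(yx).$$

The $xy$ expressions reproduce Eq. (32) of Ref. [3].

By Eq. (2), the target multiplies the difference $\langle K\rangle_{u=0}-\langle K\rangle_u$. Carrying out this subtraction, we obtain

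$$\mathcal T_{i}=8\pi^2N_c\,\mathcal C_T\,\frac a{p^2}\,A_i(p),\qquad A_i(p)=\int d\mu(\kappa)\,H_i(\kappa^2/p^2), \tag{6}$$

with $H_{xy}=H_f+H_n$ and $H_{yx}=H_f-H_n$, where

$$\begin{aligned}
H_f(u)&=ab\int_0^1dz\,w\,z\,\theta(u-z^2),\\
H_n(u)&=\int_0^1dz\,w\,\frac u{u+c}\left[b^2z\,\theta(u-z^2)-\bar z\,\theta(z^2-u)\right].
\end{aligned} \tag{7}$$

The labels $f$ and $n$ denote the helicity-flip and non-flip parts. The kernels are continuous and bounded, and are $O(u\ln u)$ as $u\to0$. Hence every $A_i(p)$ is continuous, and the Mellin transforms

$$h_i(\gamma)=\int_0^\infty du\,u^{-\gamma-1}H_i(u)$$

converge absolutely for $0<\mathrm{Re}\,\gamma<1$.

### 2.3 Mellin transform and pion distribution amplitude

We now show that $h_{xy}$ and $h_n$ each have exactly one zero in $(0,1)$. These zeros, $\gamma_{xy}$ and $\gamma_n$, are simple and obey

$$\gamma_n<\tfrac12,\qquad \gamma_{xy}<\tfrac35\qquad\text{for any DA}, \tag{8}$$

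$$\tfrac12<\gamma_{xy}<\tfrac12+0.0094\,\alpha_\pi\qquad\text{for the asymptotic DA}. \tag{9}$$

**At most one zero.** Put $u=z^2/v$ for $u>z^2$, and $u=z^2v$ for $u<z^2$. With $\rho=\bar z/z$, we find for $i=xy,n$

$$h_i(\gamma)=b\int_0^1dz\,w\,z^{1-2\gamma}E_i(\gamma,z),\qquad
E_i=\int_0^1dv\left[v^{\gamma-1}P_i(\rho v)-v^{-\gamma}R(v/\rho)\right], \tag{10}$$

where

$$P_{xy}(x)=\frac{b+ax}{b+x},\qquad P_n(x)=\frac{b^2}{b+x},\qquad R(x)=\frac1{1+bx}.$$

These three functions are positive and decreasing. Therefore $E_i$ strictly increases with $z$ and strictly decreases with $\gamma$.

If $h_i(\gamma)=0$, then $E_i$ changes sign at some $z_*\in(0,1)$, and

$$h_i'(\gamma)=b\int_0^1dz\,w\,z^{1-2\gamma}\left[\partial_\gamma E_i-2E_i\ln(z/z_*)\right]<0 .$$

Every zero thus has a negative slope, so there is at most one. Since $h_i\to+\infty$ as $\gamma\to0$, it remains to find where $h_i$ is negative.

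**Any DA.** Replacing $z\to\bar z$ in the term containing $R$ gives

$$h_i(\tfrac12+\delta)=b\int_0^1\frac{dz\,w}{(z\bar z)^{\delta}}\,\Psi_i(\rho),\qquad
\Psi_i(\rho)=\int_0^1\frac{dv}{\sqrt v}\left[x^\delta P_i(x)-x^{-\delta}R(x)\right]_{x=\rho v}. \tag{11}$$

Since $P_n<R$, we have $h_n(1/2)<0$, which is the first inequality in (8). For the second we use

$$\frac1{1+x}\le P_{xy},\,R\le1,\qquad P_{xy}-R=\frac{ab\,x(x-1)}{(b+x)(1+bx)}. \tag{12}$$

Take $\delta=1/10$. For $x\ge1$, the bracket in Eq. (11) is at most $x^\delta$. For $x\le1$, it is at most $(x^\delta-x^{-\delta})/(1+x)$, which is non-positive. Bounding $1+x$ by its maximum on the relevant range and integrating, we get for $0<y\le1$

$$\Psi_{xy}(y)\le\frac53\,\frac{y^{1/10}-\frac32y^{-1/10}}{1+y},\qquad
\Psi_{xy}(1/y)\le\frac53\Big(y^{-1/10}-\frac54y^{1/2}\Big).$$

With $t=y^{1/5}$, these combine into

$$\tfrac35(1+y)\,y^{1/10}\left[\Psi_{xy}(y)+\Psi_{xy}(1/y)\right]\le\Big(t-\tfrac54t^3\Big)+\Big(t^5-\tfrac54t^8\Big)-\tfrac12 .$$

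The two parentheses are maximal at $t^2=4/15$ and $t^3=1/2$, where they are below $0.345$ and $0.119$. The right-hand side is therefore negative. The weight in Eq. (11) is symmetric under $\rho\to1/\rho$, so $h_{xy}(3/5)<0$. This proves (8).

**Asymptotic DA.** Let $\eta=h_{xy}(1/2)/b$. Using $dz=d\rho/(1+\rho)^2$ and integrating over $\rho$ at fixed $x$, we find

$$\eta=ab\int_0^\infty dx\,\frac{\sqrt x\,(x-1)}{(b+x)(1+bx)}\left[\operatorname{arccot}\sqrt x-\frac{\sqrt x}{1+x}\right]
=ab\int_0^1dx\,\frac{(1-x)\,x^{-3/2}D(\sqrt x)}{(b+x)(1+bx)}. \tag{13}$$

In the second form, the region $x>1$ has been mapped by $x\to1/x$, and

$$D(\tau)=(1+\tau^4)\arctan\tau-\frac\pi2\tau^4-\tau(1-\tau^2).$$

This function vanishes at $\tau=0$ and $\tau=1$, and satisfies

$$\frac d{d\tau}\,\frac{D}{1+\tau^4}=\frac{2\tau^4\,(\varsigma^2-\pi\varsigma+2)}{(1+\tau^2)(1+\tau^4)^2},\qquad \varsigma=\tau+\frac1\tau .$$

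The quadratic is increasing for $\varsigma\ge2$ and negative at $\varsigma=2$. Thus $D/(1+\tau^4)$ first rises and then falls on $(0,1)$, so $D>0$ and $\eta>0$.

Next, $(b+x)(1+bx)\ge b(1+x)^2$, so $\eta/a$ is bounded by its limit at $b=1$. Setting $\sqrt x=\cot\vartheta$ in the first form of Eq. (13) gives

$$0<\frac\eta a\le2\int_0^{\pi/2}d\vartheta\,(\cot^2\vartheta-2\cos^2\vartheta)(\vartheta-\sin\vartheta\cos\vartheta)=5-\frac{\pi^2}2 . \tag{14}$$

For $\delta>0$, the factor $z^{-2\delta}$ in Eq. (10) decreases with $z$, while $E_{xy}$ increases. By Chebyshev's integral inequality, $h_{xy}(\frac12+\delta)$ is negative whenever $\int dz\,E_{xy}$ is. Symmetrizing as before and using Eq. (12),

$$\begin{aligned}
\int_0^1dz\,E_{xy}&=\eta-\int_0^1dz\int_0^1\frac{dv}{\sqrt v}\left[(1-v^\delta)P_{xy}(\rho v)+(v^{-\delta}-1)R(\rho v)\right]\\
&<\eta-2\delta\int_0^1\frac{dv}{\sqrt v}\,\ln\frac1v\int_0^1\frac{dz}{1+\rho v}
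=\eta-\left[14\zeta(3)-\pi^2\right]\delta .
\end{aligned}$$

In the last step, the $z$ integral is $1/(1-v)+v\ln v/(1-v)^2$, which we expand in $v$ and integrate term by term. Since $(5-\pi^2/2)/(14\zeta(3)-\pi^2)<0.0094$, this proves (9).

## 3 Analysis

Unless stated otherwise, $i$ stands for $xy$ or $n$, and $a$ is held fixed.

### 3.1 Amplitude and vanishing point

**Existence.** At fixed $x_{\mathbb P}$, exchanging the order of integration in Eq. (6) gives

$$\int_0^\infty\frac{dp^2}{p^2}\,p^{2\gamma}A_i(p)=h_i(\gamma)M(\gamma). \tag{15}$$

At $\gamma=\gamma_i$ the target drops out, and we obtain the sum rule

$$\int_0^\infty dp^2\,p^{2\gamma_i}\,\mathcal T_i(p)=0 . \tag{16}$$

The amplitude is not identically zero, because the right-hand side of Eq. (15) is non-zero for other $\gamma$. Hence **$\mathcal T_{xy}$ changes sign for every target and any DA**. No evolution equation was used. The argument also holds for a signed $\mu$ with absolutely convergent moments, since $M>0$ by Eq. (3). The unpolarized cross section never vanishes, because $A_f>0$.

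**Location.** Suppose that $\mu$ has finite total mass $\sigma_0$, as it does for a saturating target. By Eq. (7), there are constants $H_1,m>0$ such that $H_i\ge H_1$ for $u\ge1$ and $H_i\ge-m$ everywhere. Therefore

$$A_i(p)\ge H_1\,\mu(\kappa\ge p)-m\,\mu(\kappa<p). \tag{17}$$

For $i=xy$ and $w=1$, we may take $H_1=2b/5$ and $m=b/(2e)$. The first value follows from $c\le1/(4b)$, and the second from $H_{xy}\ge-bu\ln(1/\sqrt u)$ for $u<1$. The amplitude is then positive as long as at least one third of $\mu$ lies above $p$.

For an upper bound, define the first sign change $p_i=\inf\{p:A_i(p)<0\}$. Choose $\gamma_i<\gamma_1<\gamma_2<1$, and let $\bar h_i$ be the Mellin transform of $|H_i|$. In Eq. (15) at $\gamma_1$, the right-hand side is negative, while the region $p<p_i$ contributes non-negatively. Thus

$$|h_i(\gamma_1)|M(\gamma_1)\le\int_{p>p_i}\frac{dp^2}{p^2}\,p^{2\gamma_1}|A_i|\le p_i^{-2(\gamma_2-\gamma_1)}\,\bar h_i(\gamma_2)M(\gamma_2). \tag{18}$$

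**Uniqueness.** We first show that the kernels change sign only once. Both are positive for $u\ge1$. For $q=\sqrt u<1$ and $\bar q=1-q$, the symmetry of $w$ gives

$$H_{xy}=\int_0^q dz\,w\,\frac{z(bu+az\bar z)}{u+c}-\int_0^{\bar q}dz\,w\,\frac{zu}{u+c},\qquad
\frac{H_n}{u}=\Big(b^2\int_0^q-\int_0^{\bar q}\Big)\frac{dz\,w\,z}{u+c}.$$

The kernel $H_n$ is negative for $q\le1/2$. For $q>1/2$, write $H_n/u=b^2I_1-(1-b^2)I_2$, with $I_1$ the integral over $(\bar q,q)$ and $I_2$ the integral over $(0,\bar q)$. The ratio $I_1/I_2$ grows when the limits move. It also grows with $u$ at fixed limits, because $c$ is larger throughout the first interval than in the second. Hence $H_n$ changes sign exactly once, for any DA.

For $H_{xy}$ we take $w=1$. If $q\le1/2$,

$$H_{xy}=a\int_0^qdz\,z\,\frac{z\bar z-u}{u+c}-\frac u2\int_q^{\bar q}\frac{dz}{u+c}
<\frac{bq^2(1-2q)}2\left[\frac a{1-aq}-\frac1{bq^2+1/4}\right]\le0 .$$

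Here the first fraction was bounded by its value at $z=q$, and we used $z\bar z\le1/4$ in the second integral.

If $1/2<q<1$, set $\omega=\bar q/(bq+\bar q)<1$. Differentiating gives

$$\frac{dH_{xy}}{dq}=bq(1+a\omega)+2q\Big(b^2\int_0^q-\int_0^{\bar q}\Big)\frac{zc\,dz}{(u+c)^2}.$$

For $z<\bar q$, we have $c/(u+c)\le\omega$, so the integrand is at most $b\omega^2/\bar z$. The integral up to $\bar q$ is then at most $b\omega\ln2$, and

$$\frac{dH_{xy}}{dq}\ge bq\left[1-\omega a\big(2(2-a)\ln2-1\big)\right]\ge bq\left[1-a\big(2-\tfrac32a\big)\right]>0 .$$

Hence $H_{xy}$ also changes sign exactly once.

We pass from the kernel to the amplitude by the standard variation-diminishing argument [12]. Let $d\mu=f(X)\,dX$ with $X=\ln\kappa^2$, and suppose that $f$ is positive and log-concave. With $L=\ln p^2$,

$$A_i(L)=\int dy\,f(L+y)\,H_i(e^y).$$

For $L>L'$, the ratio $\varrho(y)=f(L+y)/f(L'+y)$ is non-increasing. It is not constant, since that would make $M$ diverge. If $H_i(e^y)$ changes sign at $y_*$, it follows that $A_i(L)<\varrho(y_*)A_i(L')$. Once the amplitude reaches zero, it therefore stays negative, and **the zero is unique**.

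The GBW model has $f=\sigma_0(\kappa^2/Q_s^2)\,e^{-\kappa^2/Q_s^2}$, which is log-concave. With the asymptotic DA it therefore gives exactly one dip. The ratio $p_{xy}/Q_s$ depends only on $\alpha_\pi$, and exceeds $\sqrt{\ln3}$ by Eq. (17).

### 3.2 Comparison of results with and without saturation

We use leading-order evolution at fixed coupling, with

$$Y=\bar\alpha_s\ln(x_0/x_{\mathbb P}),\qquad \bar\alpha_s=\alpha_sN_c/\pi,\qquad \chi(\gamma)=2\psi(1)-\psi(\gamma)-\psi(1-\gamma).$$

The two initial conditions need not be the same.

**Linear evolution.** The BFKL equation gives $M(\gamma,Y)=e^{Y\chi(\gamma)}M(\gamma,0)$. The moments stay finite, so Eq. (16) forces a zero at every $Y$. To locate it, set $F=h_i\,M(\cdot,0)$ and invert Eq. (15):

$$A_i=\int\frac{d\gamma}{2\pi i}\,e^{-\gamma L+Y\chi(\gamma)}F(\gamma).$$

Each $L$ defines a unique real saddle point through $L=Y\chi'(\gamma)$. On the vertical line through it, $F$ is bounded. Moreover, $\mathrm{Re}\,\chi(\gamma+i\nu)$ has a strict maximum at $\nu=0$ and falls as $-2\ln|\nu|$. Laplace's method then gives

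$$A_i=\frac{e^{-\gamma L+Y\chi}}{\sqrt{2\pi Y\chi''}}\left\{F\,[1+O(Y^{-1})]-\frac1{2Y\chi''}\Big(F''-\frac{\chi'''}{\chi''}F'\Big)+O(Y^{-2})\right\}. \tag{19}$$

The expansion in braces, and its $\gamma$ derivative, are uniform on compact subsets of $(0,1)$.

The only zero of $F$ is the simple zero $\gamma_i$. So in any window $|L|\le BY$ with fixed $B>|\chi'(\gamma_i)|$, the amplitude has exactly one zero at large $Y$. It lies at

$$\ln p^2=\chi'(\gamma_i)\,Y+\left[\frac{F''}{2F'}-\frac{\chi'''}{2\chi''}\right]_{\gamma_i}+O(1/Y). \tag{20}$$

The initial condition affects the constant, but not the slope.

Since $\chi'$ is increasing and $\chi'(1/2)=0$, the bounds (8) give, for any DA,

$$\chi'(\gamma_n)<0,\qquad \chi'(\gamma_{xy})<\chi'(3/5)<3.64 . \tag{21}$$

For the asymptotic DA and $\delta>0$, we use

$$\chi'(\tfrac12+\delta)=\sum_{k\ge0}\frac{4\delta\,(k+\frac12)}{[(k+\frac12)^2-\delta^2]^2}\le\frac{28\zeta(3)\,\delta}{(1-4\delta^2)^2}.$$

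Together with (9), this gives

$$0<\chi'(\gamma_{xy})<0.32\,\alpha_\pi . \tag{22}$$

Uniqueness can also be shown at finite rapidity. Linear evolution convolves $f$ with a Green function $G_Y(X)$. The identity

$$\chi(\tfrac12+\delta)-\chi(\tfrac12)=\int_0^\infty dx\,\frac{e^{\delta x}+e^{-\delta x}-2}{2\sinh(x/2)}$$

shows that $e^{X/2}G_Y(X)$ is proportional to the density of a difference of two independent positive random variables. Each has Laplace transform

$$\exp\int_0^\infty\frac{dx}x\,(e^{-\beta x}-1)\,k(x),\qquad k(x)=\frac{Yx}{2\sinh(x/2)}.$$

By a theorem of Yamazato [11], such a variable has a log-concave density if $k$ is log-concave and $k(0^+)\ge1$. Here $(\ln k)''=1/[4\sinh^2(x/2)]-1/x^2<0$ and $k(0^+)=Y$.

Convolution preserves log-concavity, so $G_Y$ is log-concave for $Y\ge1$. With a log-concave initial condition such as GBW, and the asymptotic DA, the BFKL amplitude thus has **exactly one zero for every $Y\ge1$**.

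**Nonlinear evolution.** Write $\sigma=\sigma_0(1-S)$, with $0\le S\le1$ and $S\to0$ at large $r$ initially. In complex notation, the BK equation reads

$$\partial_YS(r)=\int\frac{d^2\xi}{2\pi|\xi|^2|1-\xi|^2}\left[S(\xi r)\,S((1-\xi)r)-S(r)\right]. \tag{23}$$

With a cutoff on small $|\xi|$ and $|1-\xi|$, iteration expresses $S$ as a convex combination of products of rescaled initial conditions. Hence $0\le S\le1$ and $\mu\ge0$ are preserved, and both properties survive the removal of the cutoff.

In terms of $1-S$, the nonlinear term is negative. Equation (3) then gives

$$M(\gamma,Y)\le e^{Y\chi(\gamma)}M(\gamma,0). \tag{24}$$

We also use the known speed of the saturation front [8–10]. Define $\gamma_c\simeq0.6275$ and $\lambda_c\simeq4.88$ by $\lambda_c=\chi(\gamma_c)/\gamma_c=\chi'(\gamma_c)$. Then, for every $\lambda<\lambda_c$, $S(r,Y)\to0$ as $Y\to\infty$, uniformly for $r^2\ge e^{-\lambda Y}$.

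For any $r_0$, comparison with a Gaussian weight gives

$$\frac{\mu(\kappa<p)}{\sigma_0}\le e\int\frac{d\mu}{\sigma_0}\,e^{-\kappa^2/p^2}
=\frac{e\,p^2}{4\pi}\int d^2r\,e^{-p^2r^2/4}S(r)\le e\Big[\frac{p^2r_0^2}4+\sup_{r\ge r_0}S\Big]. \tag{25}$$

Take $r_0^2=e^{-\lambda Y}$ and $p^2\le e^{\lambda'Y}$, with $\lambda'<\lambda<\lambda_c$. The right-hand side tends to zero. By Eq. (17), there is then no zero below $p^2=e^{\lambda'Y}$ at large $Y$. It also follows that $M(\gamma_1)\ge\frac12\sigma_0e^{\gamma_1\lambda'Y}$.

By (8), we have $\gamma_i<3/5<\gamma_c$. We may therefore choose $\gamma_1=3/5$ and $\gamma_2=\gamma_c$ in Eq. (18). With Eq. (24), this gives

$$\lambda'\le\liminf_{Y\to\infty}\frac{\ln p_i^2}Y\le\limsup_{Y\to\infty}\frac{\ln p_i^2}Y\le\frac{\gamma_c\lambda_c-\gamma_1\lambda'}{\gamma_c-\gamma_1}.$$

Letting $\lambda'\to\lambda_c$, we conclude that for any DA

$$\lim_{Y\to\infty}\frac{\ln p_i^2}{Y}=\lambda_c\simeq4.88 . \tag{26}$$

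The first dip thus moves at the speed of the saturation scale. For the asymptotic DA, its slope is more than fifteen times the BFKL slope (22).

**Polarization asymmetry.** Let the incoming photon be polarized at an angle $\phi$ to $\vec p_t$, and sum over the outgoing polarization. The cross section is proportional to $1+\Sigma\cos2\phi$, with

$$\Sigma=\frac{\mathcal T_{yx}^2-\mathcal T_{xy}^2}{\mathcal T_{yx}^2+\mathcal T_{xy}^2}=-\frac{2A_fA_n}{A_f^2+A_n^2}. \tag{27}$$

Since $A_f>0$, the asymmetry changes sign where $A_n$ does. By Eqs. (21) and (26), this point moves to **lower** $p$ under BFKL evolution and to **higher** $p$ under BK evolution, for any DA.

Now let $Y\to\infty$ at fixed $p$. In the linear case, Eq. (19) shows that each amplitude becomes proportional to its $h(1/2)$, with a common factor. Since $h_n(1/2)<0$, the limit of $\Sigma$ is positive. For $w=1$ we have $h_f(1/2)=2ab$, and Eq. (14) gives

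$$\frac{\mathcal T_{xy}}{\mathcal T_{yx}}\longrightarrow\frac\eta{4a-\eta}\le\frac{10-\pi^2}{\pi^2-2}<0.017 . \tag{28}$$

In the nonlinear case, Eq. (25) shows that each amplitude tends to $\sigma_0H(\infty)$. By Eq. (7), $H_f(\infty)/H_n(\infty)=a/b$ for any DA, and so

$$\Sigma\longrightarrow-\frac{2\alpha_\pi(1-\alpha_\pi)}{\alpha_\pi^2+(1-\alpha_\pi)^2}. \tag{29}$$

The large-$Y$ results are collected below. Slopes refer to $\ln p^2$ as a function of $Y$.

| Quantity | BFKL, any DA | BFKL, asymptotic DA | BK, any DA |
|---|---|---|---|
| Slope of the dip | below $3.64$ | between $0$ and $0.32\,\alpha_\pi$ | $4.88$ |
| Slope of the zero of $\Sigma$ | negative | negative | $4.88$ |
| Limit of $\Sigma$ at fixed $p$ | positive | above $0.999$ | negative, Eq. (29) |

These results do not contradict the plots of Ref. [3], which cover a finite range of $p$ at fixed $s$ and pion rapidity. Such a scan need not cross the zero. A natural reading is that the linear zero stayed near the initial scale, below the plotted range, but we have not checked this against their numerical solutions.

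## 4 Conclusion

We have shown that the dip in exclusive $\pi^0\gamma$ photoproduction follows from a sum rule of the impact factor. No refit of the BFKL initial condition can remove it, although a refit can displace it. Saturation shows up instead in the motion of the dip and in the sign of the polarization asymmetry at high energy. The latter requires no measurement of the outgoing photon's polarization.

The analysis is restricted to the leading-order forward amplitude with a collinear pion DA, which is reliable only when $p$ is a hard scale. The sum rule (16) and the bounds (17)–(18) do not depend on the evolution equation. The slopes and limits assume fixed coupling and large rapidity, and for BK evolution we have located the first zero without proving that it is the only one. Running coupling, finite momentum transfer and the real part of the amplitude remain to be included before a comparison with data.

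## References

1. C. Li, J. Zhou and Y.-J. Zhou, Phys. Lett. B **795** (2019) 576.
2. S. Nabeebaccus, J. Schoenleber, L. Szymanowski and S. Wallon, Phys. Rev. D **111** (2025) 034040; Phys. Rev. D **111** (2025) L091502.
3. M. Fucilla, S. Nabeebaccus, L. Szymanowski, S. Wallon and J. Yarwick, arXiv:2511.11516.
4. M. Siddikov et al., arXiv:2411.05545; M. Siddikov, I. Zemlyakov and M. Roa, arXiv:2510.14767.
5. K. Golec-Biernat and M. Wüsthoff, Phys. Rev. D **59** (1998) 014017.
6. I. Balitsky, Nucl. Phys. B **463** (1996) 99; Y. V. Kovchegov, Phys. Rev. D **60** (1999) 034008.
7. E. A. Kuraev, L. N. Lipatov and V. S. Fadin, Sov. Phys. JETP **45** (1977) 199; I. Balitsky and L. N. Lipatov, Sov. J. Nucl. Phys. **28** (1978) 822.
8. E. Iancu, K. Itakura and L. McLerran, Nucl. Phys. A **708** (2002) 327.
9. A. H. Mueller and D. N. Triantafyllopoulos, Nucl. Phys. B **640** (2002) 331.
10. S. Munier and R. Peschanski, Phys. Rev. Lett. **91** (2003) 232001; Phys. Rev. D **69** (2004) 034008.
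11. M. Yamazato, Ann. Probab. **10** (1982) 589; see also B. G. Hansen, Ann. Probab. **16** (1988) 1832.
12. S. Karlin, *Total Positivity*, Vol. I, Stanford University Press (1968).
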